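\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\free}[1]{\langle#1\rangle}
\newcommand{\GG}{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\subjclass[2020]{16T25, 20F18, 20M07}
\keywords{Yang--Baxter equation, structure monoid, Malcev nilpotent semigroup, partial action}

\begin{document}

\title[Malcev nilpotency of the structure monoid]
{A direct proof of the Malcev nilpotency criterion for the structure monoid of a set-theoretic solution of the Yang--Baxter equation}
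\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ced\'o, Jespers, Kubat, Van Antwerpen and Verwimp determined which finite bijective non-degenerate solutions $(X,r)$ of the Yang--Baxter equation have a Malcev nilpotent structure monoid. Their proof constructs an ideal chain and applies a theorem of Jespers and Riley on linear semigroups. We give an elementary proof that uses neither: it follows the generators that divide the successive Malcev words. It also yields an explicit bound on the nilpotency class.
\end{abstract}

\maketitle

\section*{Introduction}

Following Drinfeld \cite{Dr}, a set-theoretic solution of the Yang--Baxter equation consists of a non-empty set $X$ and a map $r\colon X^2\to X^2$ with
\[(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).\]
Put $r(x,y)=(\lambda_x(y),\rho_y(x))$. Non-degeneracy means that every $\lambda_x$ and every $\rho_y$ permutes $X$. The relations $x\circ y=\lambda_x(y)\circ\rho_y(x)$ on the generating set $X$ define the structure group of Etingof, Schedler and Soloviev \cite{ESS} and the structure monoid $M=M(X,r)$ of Gateva-Ivanova and Van den Bergh \cite{GIV}.

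Malcev \cite{Mal} and Neumann and Taylor \cite{NT} expressed nilpotency of groups by identities without inverses, so one may ask when $M$ is nilpotent. For finite involutive non-degenerate solutions, a theorem of Ced\'o, Gateva-Ivanova and Smoktunowicz \cite{CGS} leaves only the trivial solution. For all finite bijective non-degenerate solutions the answer is due to Ced\'o, Jespers, Kubat, Van Antwerpen and Verwimp \cite[Theorem~3.7]{CJKVV}: $M$ is nilpotent exactly when its cancellative subsemigroups are nilpotent and a certain configuration of two subsets of $X$, called (NC), does not occur. Moreover, only finitely many specified cancellative subsemigroups need to be tested.

The proof in \cite{CJKVV} has two stages. First, divisibility by generators is used to build a chain of ideals of $M$ in which every Rees factor is power nilpotent or uniform in a completely $0$-simple inverse semigroup. Then nilpotency is decided by a theorem of Jespers and Riley \cite[Theorem~11]{JR}, which continues Okni\'nski's work on nilpotent linear semigroups \cite{Ok}. The chain was later adapted to left non-degenerate solutions in \cite{CJKV}, for the study of Noetherian algebras. We know of no other proof of the criterion.

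Here we prove the full criterion directly from Malcev's identities. Along Malcev's recursion, the sets of generators dividing the two words can only grow, so they are constant over some long interval. On such an interval, the absence of (NC) forces the two sets to agree. A common left factor can then be removed from both words, after which the recursion runs inside one of the specified subsemigroups. We need no ideal chain, matrix semigroups, linear representations or groups of fractions. The only result on solutions that we use without proof is the standard description of $M$ by means of the derived monoid, which is already needed to state the criterion.

The use of divisibility by generators, and the subsemigroups to be tested, are taken from \cite{CJKVV}. Our argument also has a model in the theory of finite semigroups. There, Jespers and Shahzamanian \cite{JS} and Almeida, Kufleitner and Shahzamanian \cite[Lemma~3.6]{AKS} apply the pigeonhole principle to Malcev's words and find the obstruction in an action on $\mathcal L$-classes. The common left factor is what lets us conclude in the infinite monoid $M$, which has no non-trivial subgroups.

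Section~\ref{sec1} fixes notation and supplies proofs of two facts that \cite{CJKVV} imports from \cite{JKV}. Section~\ref{sec2} restates the conditions of the criterion in terms of a partial action of $M$ on subsets of $X$. Section~\ref{sec3} proves the criterion and the bound on the class. The results of \cite{CJKVV} on multipermutation solutions are independent of the criterion and are not treated here.

\section{Preliminaries}\label{sec1}

\begin{convention}
From now on $(X,r)$ is a finite bijective non-degenerate solution, $n=|X|$ and $\GG=\gr(\lambda_x:x\in X)\subseteq\Sym(X)$.
\end{convention}

The left derived monoid is
\[A=\free{X\mid x+y=y+\sigma_y(x)\text{ for }x,y\in X},\qquad\sigma_y(x)=\lambda_y(\rho_{\lambda_x^{-1}(y)}(x)).\]
It need not be commutative. For $Y\subseteq X$, the symbol $\free{Y}$ always denotes the submonoid of $(A,+)$ generated by $Y$. We use the following facts from \cite[Proposition~1.4, Lemma~2.1 and Proposition~2.2]{JKV}, which go back to \cite{LYZ,So,LV}.
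\begin{itemize}
\item[(i)] Each $\sigma_y$ permutes $X$, and $g\sigma_y=\sigma_{g(y)}g$ for $g\in\GG$. Thus $\GG$ acts on $A$ by automorphisms.
\item[(ii)] The map $x\mapsto\lambda_x$ extends to a homomorphism $M\to\GG$, and the sets $M$ and $A$ can be identified, by a bijection fixing $X$ pointwise, so that $1=0$ and
\begin{equation}\label{eq:product}
a\circ b=a+\lambda_a(b),\qquad\lambda_{a\circ b}=\lambda_a\lambda_b.
\end{equation}
\end{itemize}
We make this identification throughout. The word length $|a|$ is additive for both operations.

Since $\sigma_y$ is bijective, $A+y=y+A$ for $y\in X$. Hence
\[a+A=A+a=A+a+A=a\circ M\]
for every $a\in A$. If $b$ lies in this set, we say that $a$ divides $b$ and write $a\mid b$. These equalities give
\begin{equation}\label{eq:sum}
a\mid a'\text{ and }b\mid b'\quad\Longrightarrow\quad a+b\mid a'+b'.
\end{equation}
Put $D(a)=\{x\in X:x\mid a\}$. This is the set of letters occurring in the various additive words for $a$. In particular, $a\in\free{D(a)}$, and by \eqref{eq:product},
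\begin{equation}\label{eq:D}
D(a\circ b)\supseteq D(a)\cup\lambda_a(D(b)).
\end{equation}

The next two lemmas are due to Jespers, Kubat and Van Antwerpen \cite{JKV}. The first rests on the injectivity of $y\mapsto\lambda_y^{-1}(y)$, for which see also \cite[Lemma~3.2]{CJVV}.

\begin{lemma}\label{lem:d}
There is an integer $d\geq2$ such that, for every $a\in A$, the element $da$ is central in $A$ and $\lambda_{da}=\id$.
\end{lemma}

\begin{proof}
For $x\in X$ define $T_x\colon\GG\to\GG$ by $T_x(g)=g\lambda_{g^{-1}(x)}$. Then $\lambda_{a+x}=T_x(\lambda_a)$ by \eqref{eq:product}. To see that $T_x$ is a permutation, let $h=T_x(g)$, $y=g^{-1}(x)$ and $z=h^{-1}(x)=\lambda_y^{-1}(y)$. The definition of $\sigma_y$ and (i) give
\[\rho_z(y)=\lambda_y^{-1}(\sigma_y(y))=\sigma_z(z).\]
So $h$ determines $z$, then $y$, and then $g=h\lambda_y^{-1}$.

Take $d\geq2$ divisible by $n!$ and by $|\GG|!$. For $a=x_1+\dots+x_k$ with $x_i\in X$, and for $y\in X$, we get
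\[\lambda_{da}=(T_{x_k}\dotsm T_{x_1})^d(\id)=\id,\qquad y+da=da+(\sigma_{x_k}\dotsm\sigma_{x_1})^d(y)=da+y.\qedhere\]
\end{proof}

Fix any $d$ with the property in Lemma~\ref{lem:d}; its positive multiples have this property too. For $Y\subseteq X$ let
\[a_Y=\sum_{y\in Y}dy.\]
Then $a_Y$ is central in $A$, $\lambda_{a_Y}=\id$, and $g(a_Y)=a_{g(Y)}$ for $g\in\GG$.

\begin{lemma}\label{lem:cancel}
After $d$ is replaced by a suitable multiple, the following holds for all $Y\subseteq X$. If $c\in\free{Y}$ and $a_Y$ divides both $a$ and $b$, then each of $c+a=c+b$ and $a+c=b+c$ implies $a=b$.
\end{lemma}

\begin{proof}
A word of length greater than $n(d-1)$ contains some letter $x$ at least $d$ times. Moving these occurrences to the front, leftmost first, by means of $y+x=x+\sigma_x(y)$, we see that the word is divisible by $dx$. Hence the monoid algebra $\mathbb Q[A]$ is a finitely generated module over the subalgebra generated by the central elements $dx\in A$, $x\in X$. By Hilbert's basis theorem this module is Noetherian, so the kernels of the powers of multiplication by $a_Y$ stabilize. Thus there is $k\geq1$, the same for all $Y$, such that
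\[(j+k)a_Y+a'=(j+k)a_Y+b'\quad\Longrightarrow\quad ka_Y+a'=ka_Y+b'\]
for all $j\geq0$ and $a',b'\in A$.

We check that $kd$ works. Let $a,b\in ka_Y+A$, $c\in\free{Y}$ and $j=|c|$. By \eqref{eq:sum}, the central element $ja_Y$ lies in $c+A=A+c$. So either of the given equalities yields $ja_Y+a=ja_Y+b$, and hence $a=b$.
\end{proof}

Finally, by a \emph{Malcev sequence} in a semigroup $(S,\circ)$ we mean a sequence of pairs $(x_k,y_k)\in S^2$, $k\geq0$, with
\[x_{k+1}=x_k\circ z_{k+1}\circ y_k,\qquad y_{k+1}=y_k\circ z_{k+1}\circ x_k,\]
where each multiplier $z_{k+1}$ lies in $S$ or is an adjoined identity. The semigroup is \emph{(Malcev) nilpotent of class at most $q$} if $x_q=y_q$ for every Malcev sequence. This property passes to subsemigroups, and $x_q=y_q$ implies $x_k=y_k$ for all $k\geq q$.

\section{A partial action of $M(X,r)$}\label{sec2}

Call $Y\subseteq X$ \emph{closed} if $D(a_Y)=Y$. The following lemma (compare \cite[Lemma~3.3]{CJKVV}) shows that this notion does not depend on $d$.

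\begin{lemma}\label{lem:closed}
For $Y\subseteq X$ the following are equivalent:
\begin{enumerate}
\item $Y$ is closed;
\item $D(x+y)\subseteq Y$ for all $x,y\in Y$;
\item $\free{Y}=\{a\in A:D(a)\subseteq Y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $d\geq2$, we have $x+y\mid a_Y$ for all $x,y\in Y$, so (1) implies (2). A defining relation of $A$, applied in either direction, replaces adjacent letters $x,y$ by letters from $D(x+y)$. Under (2) it therefore turns words in $Y$ into words in $Y$, so that $D(a)\subseteq Y$ for $a\in\free{Y}$. Since $a\in\free{D(a)}$ for every $a$, this gives (3). Clearly (3) implies (1).
\end{proof}

For a closed set $Y$ define
\[Y\cdot a=\lambda_a^{-1}(Y)\quad\text{if }a\in\free{Y},\]
and leave $Y\cdot a$ undefined otherwise. The set $Y\cdot a$ is again closed, and $Y\cdot a_Y=Y$. Whenever we assert an equality involving $Y\cdot a$, we also assert that $Y\cdot a$ is defined. The next lemma takes the place of the multiplication rules for the sets $M_{YZ}$ of \cite{CJKVV}. We shall use it without further reference.

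\begin{lemma}\label{lem:action}
Let $Y$ be closed and $a,b\in M$. If one of $Y\cdot(a\circ b)$ and $(Y\cdot a)\cdot b$ is defined, then so is the other, and they are equal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closed}(3), $\free{Y}$ contains all divisors of its elements. So $a+\lambda_a(b)\in\free{Y}$ if and only if $a\in\free{Y}$ and $b\in\free{\lambda_a^{-1}(Y)}$. In that case both sets are $\lambda_b^{-1}\lambda_a^{-1}(Y)$.
\end{proof}

For a closed set $Y$ put
\[M_{YY}=\{a\in M:D(a)=Y=\lambda_a(Y)\},\qquad C_Y=a_Y\circ M_{YY}.\]
In \cite{CJKVV} the set $C_Y$ is written $m_YM_{YY}$, and closedness of $Y$ is written $m_Y\notin M_{|Y|+1}$. We allow $Y=\varnothing$, for which $C_Y=\{1\}$.

\begin{lemma}\label{lem:C}
Let $Y$ be closed.
\begin{enumerate}
\item $C_Y$ is a subsemigroup of $M$, and it contains every $a$ such that $Y\cdot a=Y$ and $2a_Y\mid a$.
\item If $d$ is chosen as in Lemma~\ref{lem:cancel}, then $C_Y$ is cancellative.
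\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $M_{YY}$ consists of the elements $a$ with $Y\cdot a=Y$ and $D(a)\supseteq Y$. So it is a subsemigroup containing $a_Y$, and $C_Y$ is a subsemigroup of it. If $Y\cdot a=Y$ and $2a_Y\mid a$, write $a=a_Y\circ b$ with $a_Y\mid b$. Then $Y\cdot b=Y\cdot a=Y$, so $b\in M_{YY}$.

(2) Let $a,b,c\in C_Y$. If $c\circ a=c\circ b$, then $c+\lambda_c(a)=c+\lambda_c(b)$, where $a_Y=\lambda_c(a_Y)$ divides $\lambda_c(a)$ and $\lambda_c(b)$. If $a\circ c=b\circ c$, then $\lambda_a=\lambda_b$, so $a+\lambda_a(c)=b+\lambda_a(c)$ with $\lambda_a(c)\in\free{Y}$. In both cases Lemma~\ref{lem:cancel} gives $a=b$.
\end{proof}

The obstruction to nilpotency introduced in \cite{CJKVV} is the condition
\begin{equation}\tag{NC}\label{NC}
\begin{gathered}
\text{there are closed sets $Y\neq Z$ and elements $a,b\in\free{Y\cap Z}$}\\
\text{with $\lambda_b\lambda_a^{-1}(Y)=Z$ and $\lambda_b\lambda_a^{-1}(Z)=Y$.}
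\end{gathered}
\end{equation}
In terms of the action, the requirements on $a$ and $b$ say precisely that
\begin{equation}\label{eq:cross}
Y\cdot a=Z\cdot b\quad\text{and}\quad Z\cdot a=Y\cdot b.
\end{equation}

\begin{lemma}\label{lem:swap}
Condition \eqref{NC} holds if and only if some $c\in M$ interchanges two distinct closed sets $Y$ and $Z$, that is, $Y\cdot c=Z$ and $Z\cdot c=Y$.
\end{lemma}

\begin{proof}
Given \eqref{eq:cross}, write $da=a\circ a'$ and put $c=b\circ a'$. Since $da\in\free{Z}$ and $\lambda_{da}=\id$,
\[Z=Z\cdot(da)=(Z\cdot a)\cdot a'=(Y\cdot b)\cdot a'=Y\cdot c.\]
By symmetry, $Y=Z\cdot c$. For the converse take $a=1$ and $b=c$.
\end{proof}

\section{Malcev nilpotency of $M(X,r)$}\label{sec3}

By \eqref{eq:D}, the sets $D(x_k)$ and $D(y_k)$ can only grow along a Malcev sequence in $M$. We first show that if neither grows for long enough, then the two sequences meet. Put
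\[t=\lceil\log_2(4dn+2^n)\rceil,\]
and note that $t\geq2$.

\begin{proposition}\label{prop:meet}
Suppose that \eqref{NC} fails and that $C_Y$ is nilpotent of class at most $q$ for every closed set $Y$. Let $\ell=t+q$. If a Malcev sequence in $M$ satisfies $D(x_0)=D(x_\ell)$ and $D(y_0)=D(y_\ell)$, then $x_\ell=y_\ell$.
\end{proposition}

\begin{proof}
The sets $Y=D(x_k)$ and $Z=D(y_k)$ do not depend on $k$ for $0\leq k\leq\ell$. Applying \eqref{eq:D} to $x_{k+1}$ and $y_{k+1}$, with $k<\ell$, gives $\lambda_{x_k\circ z_{k+1}}(Z)\subseteq Y$ and $\lambda_{y_k\circ z_{k+1}}(Y)\subseteq Z$. Hence $|Y|=|Z|$ and
\begin{equation}\label{eq:onto}
\lambda_{x_k\circ z_{k+1}}(Z)=Y,\qquad\lambda_{y_k\circ z_{k+1}}(Y)=Z\qquad(0\leq k<\ell).
\end{equation}

\smallskip\noindent
\emph{Step 1. For $k\leq\ell$, every element of $\free{Y}$ of length at most $2^k$ divides $x_k$, and every element of $\free{Z}$ of length at most $2^k$ divides $y_k$.}

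This is clear for $k=0$. Assume it for some $k<\ell$, and put $g=\lambda_{x_k\circ z_{k+1}}$. By \eqref{eq:onto}, an element of $\free{Y}$ of length at most $2^{k+1}$ can be written as $a+g(b)$, where $a\in\free{Y}$ and $b\in\free{Z}$ have length at most $2^k$. By \eqref{eq:sum}, it divides $(x_k\circ z_{k+1})+g(y_k)=x_{k+1}$. The argument for $y_{k+1}$ is symmetric.

In particular, $D(x+y)\subseteq D(x_1)=Y$ for all $x,y\in Y$. So $Y$ is closed by Lemma~\ref{lem:closed}, and so is $Z$.

\smallskip\noindent
\emph{Step 2. We have $Y=Z$, and there is a closed set $V$ such that}
\begin{equation}\label{eq:V}
Y\cdot x_k=Y\cdot y_k=V\quad(0\leq k\leq\ell),\qquad V\cdot z_k=Y\quad(1\leq k\leq\ell).
\end{equation}

Let $k<\ell$. The element $x_k\circ z_{k+1}$ divides $x_{k+1}$ and so lies in $\free{Y}$. Likewise $y_k\circ z_{k+1}\in\free{Z}$. Thus \eqref{eq:onto} reads
\begin{equation}\label{eq:return}
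(Y\cdot x_k)\cdot z_{k+1}=Z,\qquad(Z\cdot y_k)\cdot z_{k+1}=Y.
\end{equation}
Acting by $y_k$ and $x_k$, respectively, we obtain
\begin{equation}\label{eq:exchange}
Y\cdot x_{k+1}=Z\cdot y_k,\qquad Z\cdot y_{k+1}=Y\cdot x_k.
\end{equation}
Put $V=Y\cdot x_0=Z\cdot y_1$ and $W=Z\cdot y_0=Y\cdot x_1$. The cases $k=0,1$ of \eqref{eq:return} are
\[V\cdot z_1=Z=W\cdot z_2,\qquad W\cdot z_1=Y=V\cdot z_2.\]
This is \eqref{eq:cross} for the sets $V,W$. As \eqref{NC} fails, $V=W$, and hence $Y=Z$. Now \eqref{eq:exchange} and \eqref{eq:return} give \eqref{eq:V}.

\smallskip\noindent
\emph{Step 3. Removing a common left factor.}

Choose $v\in M$ of least length with $Y\cdot v=V$, and write it as a $\circ$-product of generators. By minimality, the initial subproducts send $Y$ to pairwise distinct subsets of $X$, so $|v|<2^n$. Put $u=2a_Y+v=(2a_Y)\circ v$. Then $Y\cdot u=V$.

The element $u\circ(2a_V)=u+2a_Y$ lies in $\free{Y}$ and has length at most $4dn+2^n\leq2^t$. By Step~1 it divides both $x_t$ and $y_t$. Hence
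\[x_t=u\circ x'_t,\qquad y_t=u\circ y'_t,\]
where $2a_V$ divides $x'_t$ and $y'_t$. For $1\leq k\leq\ell$ it also divides $z_k\circ u=z_k+\lambda_{z_k}(u)$, because $\lambda_{z_k}(Y)=V$. Moreover, \eqref{eq:V} and $Y\cdot u=V$ give
\[V\cdot x'_t=V\cdot y'_t=V\cdot(z_k\circ u)=V.\]
So $x'_t$, $y'_t$ and all these $z_k\circ u$ belong to $C_V$, by Lemma~\ref{lem:C}(1). For $t\leq k<\ell$ define
\[x'_{k+1}=x'_k\circ(z_{k+1}\circ u)\circ y'_k,\qquad y'_{k+1}=y'_k\circ(z_{k+1}\circ u)\circ x'_k.\]
These are $q$ steps of a Malcev sequence in $C_V$, so $x'_\ell=y'_\ell$. By induction, $x_k=u\circ x'_k$ and $y_k=u\circ y'_k$ for $t\leq k\leq\ell$. Therefore $x_\ell=y_\ell$.
\end{proof}

\begin{theorem}[{Ced\'o, Jespers, Kubat, Van Antwerpen and Verwimp \cite[Theorem~3.7]{CJKVV}}]\label{thm:main}
For a finite bijective non-degenerate solution $(X,r)$ with structure monoid $M$, the following are equivalent:
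\begin{enumerate}
\item $M$ is Malcev nilpotent;
\item every cancellative subsemigroup of $M$ is Malcev nilpotent, and \eqref{NC} fails;
\item $C_Y$ is Malcev nilpotent for every closed set $Y$, and \eqref{NC} fails.
\end{enumerate}
In \textup{(3)}, the integer $d$ may be any integer with the property in Lemma~\ref{lem:d}.
\end{theorem}

\begin{proof}
$(3)\Rightarrow(1)$. Let $q$ bound the classes of the finitely many $C_Y$, let $\ell=t+q$, and take a Malcev sequence in $M$. The $2n+2$ integers
\[|D(x_{j\ell})|+|D(y_{j\ell})|\qquad(0\leq j\leq2n+1)\]
are non-decreasing and lie between $0$ and $2n$. So the terms with indices $j$ and $j+1$ agree for some $j\leq2n$. Proposition~\ref{prop:meet}, applied to the sequence starting at $(x_{j\ell},y_{j\ell})$, gives $x_{(j+1)\ell}=y_{(j+1)\ell}$. Hence $M$ is nilpotent of class at most $(2n+1)\ell$.

$(2)\Rightarrow(1)$. Neither statement depends on $d$, so we may choose $d$ as in Lemma~\ref{lem:cancel}. Then every $C_Y$ is cancellative by Lemma~\ref{lem:C}(2). Thus (3) holds for this $d$, and (1) follows.

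$(1)\Rightarrow(2),(3)$. Nilpotency passes to subsemigroups, so it remains to show that $M$ is not nilpotent if \eqref{NC} holds. Take $Y\neq Z$ and $c$ as in Lemma~\ref{lem:swap}. We use alternating multipliers, as in the proof of \cite[Lemma~3.2]{AKS}. Start from $x_0=a_Y$ and $y_0=a_Z$, and let $z_k=c$ for odd $k$ and $z_k=1$ for even $k$. By induction,
\[(Y\cdot x_k,\;Z\cdot y_k)=\begin{cases}(Y,Z)&\text{if $k$ is even,}\\(Z,Y)&\text{if $k$ is odd.}\end{cases}\]
Indeed, in either case $(Y\cdot x_k)\cdot z_{k+1}=Z$ and $(Z\cdot y_k)\cdot z_{k+1}=Y$, so the next pair is $(Z\cdot y_k,\,Y\cdot x_k)$. In particular $x_k\in\free{Y}$, whence $Y=D(x_0)\subseteq D(x_k)\subseteq Y$. Likewise $D(y_k)=Z$. So $x_k\neq y_k$ for all $k$.
\end{proof}

The first implication also proves the following estimate.

\begin{corollary}
Suppose that $M$ is Malcev nilpotent, and let $q$ be the largest class of the semigroups $C_Y$. Then the class of $M$ is at least $q$ and at most
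\[(2n+1)\bigl(q+\lceil\log_2(4dn+2^n)\rceil\bigr).\]
\end{corollary}

We close by testing \eqref{NC} on two solutions that occur in \cite[Examples~3.14 and~3.11]{CJKVV}.

\begin{example}
Let $X=\{x,y,z\}$, let $\lambda_x=\rho_x$ be the transposition of $y$ and $z$, and let $\lambda_y=\lambda_z=\rho_y=\rho_z=\id$. Here $A$ is free abelian, so every subset of $X$ is closed. The element $x$ interchanges $\{x,y\}$ and $\{x,z\}$. Hence \eqref{NC} holds and $M$ is not nilpotent.
\end{example}

\begin{example}
For $r(x,y)=(-y,x-y)$ on $X=\mathbb Z/3\mathbb Z$ we have $\sigma_y(x)=-x-y$. The closed sets are $\varnothing$, $X$ and the singletons. Distinct closed sets of the same size are disjoint, so only the identity of $M$ acts on both. Hence \eqref{NC} fails, although each permutation $\lambda_x$ exchanges two closed sets.
\end{example}

\end{document}
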